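\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{euscript}
\usepackage[linkcolor=blue, colorlinks=true]{hyperref}

\title[Picard groups for locally finite and $p$-large groups]{The Picard group of the stable module category for locally finite and $p$-large groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\StMod}{\operatorname{StMod}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\pic}{\operatorname{pic}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bM}{\mathbf{M}}

\theoremstyle{plain}
\newtheorem*{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
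\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}


\begin{document}

\begin{abstract}
Let $k$ be a field of characteristic $p$. We compute the Picard group of the stable module category of $kG$ for every locally finite group $G$ with an infinite $p$-subgroup, and give a cohomological formula for the remaining locally finite groups. This extends G\'omez's computation for countable locally finite $p$-groups. We also compute the Picard group for a class of groups which need not be torsion. It contains Thompson's group $V$, the weakly branch $p$-groups, and every group with a locally finite normal subgroup of infinite $p$-rank. In the last case we show that the condition on the rank cannot be weakened.
\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be a field of prime characteristic $p$. For a finite group $G$, the Picard group $T(G)$ of the stable module category of $kG$ is the group of endotrivial modules. It was determined for $p$-groups by Dade, Alperin and Carlson--Th\'evenaz, and Grodal \cite{Gro} described the kernel of restriction to a Sylow subgroup in general.

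Mazza and Symonds \cite{MS} defined $T(G)$ for groups of type $\Phi$. G\'omez \cite{Gom} decomposed the stable module $\infty$-category of such a group along an action on a tree, and over the finite subgroups when there is a cocompact model for $\underline{E}G$. From the first decomposition he obtained $T(P)$ for all countable locally finite $p$-groups $P$. For other countable locally finite groups he expressed $T(G)$ as an inverse limit, which he evaluated in two special cases \cite[Section 5.2]{Gom}. The decomposition over finite subgroups has since been extended by G\'omez and Pol \cite{GP}, and by Dalezios and G\'omez \cite{DG}, who define the category and prove the decomposition for every group. We use their category, which is that of \cite{MS,Gom} for groups of type $\Phi$. Our subject is the Picard group of the resulting limit.

Write $\Delta(G)$ for the poset of nontrivial finite $p$-subgroups of $G$. In the first two theorems below, $G$ is transitive on the components of $\Delta(G)$, and $G_0$ denotes the stabilizer of one of them. Thus $G_0=G$ when $\Delta(G)$ is connected. Our first result assumes neither that $G$ is countable nor that it is a $p$-group (see Theorem \ref{locally finite}).

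\begin{introtheorem}
Let $G$ be a locally finite group with an infinite $p$-subgroup.
\begin{itemize}
\item[(a)] Suppose that $G$ has $p$-rank at least $2$, and let $r$ be the number of conjugacy classes of maximal elementary abelian $p$-subgroups of rank $2$. Then
$$T(G)\cong \Hom(G_0,k^\times)\oplus
\begin{cases}\Z^{r}&\text{if the $p$-rank is $2$,}\\ \Z^{r+1}&\text{otherwise.}\end{cases}$$
\item[(b)] Suppose that $G$ has $p$-rank $1$ and $p$ is odd. Then $G_0$ is the normalizer of a subgroup of order $p$, on which it acts by a character $\nu\colon G_0\to\F_p^\times$, and
$$T(G)\cong(\Hom(G_0,k^\times)\oplus\Z)/\langle(\nu,-2)\rangle.$$
\item[(c)] Suppose that $G$ has $p$-rank $1$ and $p=2$. Then $T(G)\cong\Hom(G_0,k^\times)\oplus\Z/4$ if $G$ contains $Q_8$, and $T(G)\cong\Hom(G_0,k^\times)\oplus\Z/2$ if it does not.
\end{itemize}
\end{introtheorem}

Part (a) is false for finite groups, which can have torsion endotrivial modules that do not come from characters of $G_0$. The main point is that such modules do not survive when there is an infinite $p$-subgroup. Theorem \ref{locally finite} also covers locally finite groups whose $p$-subgroups are finite. There the answer involves $H^1(\Delta(G)_{hG};k^\times)$, as it does in \cite{Gro}.

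For infinite $p$-rank, local finiteness can be replaced by a much weaker condition. Call $G$ \emph{$p$-large} if, for every finite subset $X\subseteq G$ and every $n$, there is an elementary abelian $p$-subgroup $E$ of rank $n$ whose conjugates by elements of $X$ generate a finite group. The next statement combines Theorems \ref{Picard space} and \ref{large}.

\begin{introtheorem}
If $G$ is a $p$-large group, then
$$T(G)\cong\Z\oplus\Hom(G_0,k^\times).$$
More generally, if the centralizer of every element of order $p$ in a group $G$ is $p$-large, then the Picard space of $\StMod(kG)$ is $\mathrm{Map}(\Delta(G)_{hG},\Z\times Bk^\times)$.
\end{introtheorem}

In particular $T(G)\cong\Z$ for every weakly branch $p$-group, such as Grigorchuk's group when $p=2$, and for Thompson's group $V$ at every prime. These and other examples are in Section \ref{computations}. The tree decomposition involves only $\pi_0$ and $\pi_1$ of the Picard spaces of the stabilizers. Here all the higher homotopy groups take part, and we have to prove that their contribution vanishes. The following result shows that infinite rank is needed for this (see Theorem \ref{sharp}).

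\begin{introtheorem}
Let $N$ be a locally finite group with an element of order $p$. Then $T(G)\cong\Z\oplus\Hom(G_0,k^\times)$ for every group $G$ containing $N$ as a normal subgroup if and only if $N$ has infinite $p$-rank.
\end{introtheorem}

We do not determine $T(G)$ for arbitrary groups. The classification of finite simple groups is used only in Section \ref{bundles}, to replace $H^1(\Delta(G)_{hG};k^\times)$ by $\Hom(G_0,k^\times)$.

\section{Preliminaries}

Throughout, $k$ is an arbitrary field of characteristic $p$. An elementary abelian subgroup is a finite elementary abelian $p$-subgroup, and the $p$-rank of a group is the supremum of the ranks of these. We write $T(G)$ additively, and $\Omega\in T(G)$ is the class of the first syzygy of $k$.

\subsection{Descent and the Picard spectrum}

Let $\StMod(kG)$ be the stable module $\infty$-category of \cite{DG}. For a collection $\mathscr{A}$ of subgroups, $\Or_{\mathscr A}(G)$ is the category of orbits $G/H$ with $H\in\mathscr A$.

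\begin{theorem}\label{descent}
Let $G$ be any group. Let $\mathscr A$ consist of its finite subgroups, of its nontrivial finite $p$-subgroups, or of its nontrivial elementary abelian subgroups. Then restriction gives a symmetric monoidal equivalence
$$\StMod(kG)\simeq\varprojlim_{G/H\in\Or_{\mathscr A}(G)^{\mathrm{op}}}\StMod(kH).$$
\end{theorem}

The first case is \cite[Corollary 7.17]{DG}. It implies the other two, because the diagram in the first case is right Kan extended from either smaller orbit category. This is Mathew's decomposition for finite groups \cite[Corollary 9.16]{Mat}, together with the vanishing of $\StMod$ for the trivial group.

Let $\pic(G)$ be the Picard spectrum of $\StMod(kG)$. As a functor to connective spectra, the Picard spectrum preserves limits \cite[Proposition 2.2.3]{MSt}. If $F$ is finite of order divisible by $p$, then
$$\pi_0\pic(F)=T(F),\qquad \pi_1\pic(F)=k^\times,\qquad \pi_t\pic(F)=\widehat H^{1-t}(F;k)\quad(t\geq2).$$

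\begin{remark}\label{Postnikov}
We form limits in all spectra, so that $\pic(G)$ is the connective cover of $\varprojlim\pic(H)$. If $X$ is a diagram of connective spectra with $\varprojlim^s\pi_tX=0$ for all $s>0$ and all $t$, then $\pi_t\varprojlim X=\varprojlim\pi_tX$ for all $t\in\Z$. This follows by induction along the Postnikov tower of $X$.
\end{remark}

\subsection{Line bundles}

A \emph{line bundle} on $\Delta(G)$ is a $G$-equivariant local system $L$ of one-dimensional $k$-vector spaces. The isomorphism classes form the group
$$K(G)=H^1(\Delta(G)_{hG};k^\times).$$
For $H\leq G$, we write $L|_H$ for the restriction to $\Delta(H)$. The group $N_G(P)$ acts on the fibre $L_P$ by a character $\chi_P$. It kills all $p$-elements, and
\begin{equation}\label{agree}
\chi_P=\chi_Q\ \text{ on } N_G(P)\cap N_G(Q)\qquad\text{whenever } P\leq Q.
\end{equation}
A \emph{section} of $L$ is a family $s_P\in L_P$ compatible with inclusions. It is \emph{semi-invariant} if it spans a $G$-stable line. We say that $L$ \emph{is a character} if it has a nowhere vanishing semi-invariant section. If $G$ is transitive on $\pi_0\Delta(G)$, then the line bundles with trivial monodromy are those pulled back from $\pi_0\Delta(G)=G/G_0$. They form a subgroup $\Hom(G_0,k^\times)$ of $K(G)$.

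The following is \cite[Theorem A and Corollary B]{Gro}, together with the injectivity of restriction to $N_F(S)$ given by the Green correspondence. See also \cite{Bal18}.

\begin{theorem}[Grodal]\label{Grodal}
Let $F$ be a finite group with a Sylow $p$-subgroup $S\neq1$. Sending $M$ to the line bundle $P\mapsto\widehat H^0(P;M)$ identifies the kernel of $T(F)\to T(S)$ with $K(F)$. A line bundle is trivial if $\chi_S$ is trivial. In particular, $K(F)$ is finite of order prime to $p$.
\end{theorem}

\subsection{Finite $p$-groups}\label{p-groups}

For elementary abelian $E$, the group $T(E)$ is generated by $\Omega$, and it is infinite exactly when $E$ has rank at least $2$ \cite{Dad}. For any group $G$, let $\cC(G)$ be the set of $G$-orbits of components of the poset of elementary abelian subgroups of rank at least $2$. The \emph{type} of $x\in T(G)$ is the function $\tau\colon\cC(G)\to\Z$ defined by $x|_E=\tau(E)\Omega$. We need the following facts about a finite $p$-group $P$. Here ``quaternion'' includes generalized quaternion.

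\begin{itemize}
\item[(i)] An element of $T(P)$ is determined by its type, unless $P$ is cyclic, quaternion or semi-dihedral \cite{CT05}.
\item[(ii)] If $P$ is cyclic, then $T(P)$ is generated by $\Omega$, and has order $2$ when $|P|>2$. If $P$ is semi-dihedral, then $T(P)=\Z\Omega\oplus\Z/2$. If $P$ is quaternion, then $T(P)=(\Z/4)\Omega\oplus\Z/2$, except that the second summand is absent when $P=Q_8$ and $\F_4\not\subseteq k$ \cite{Dad,CT00}.
\item[(iii)] Every function $\cC(P)\to8p\Z$ is a type \cite{Alp}, \cite[Section 3]{CT04}.
\item[(iv)] All elementary abelian subgroups of rank at least $3$ give the same element of $\cC(P)$ \cite[Section 2]{CT04}, and $|\cC(P)|\leq\max(p+1,5)$ \cite{Car,Maz}.
\end{itemize}

\section{The Picard Space of a $p$-Large Group}

\begin{definition}
For a subgroup $E$ and a subset $X$ of $G$, put $E[X]=\langle gEg^{-1}\mid g\in X\rangle$. The group $G$ is \emph{$p$-large} if, for every finite $X\subseteq G$, there are elementary abelian subgroups $E$ of arbitrarily large rank with $E[X]$ finite.
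\end{definition}

A group with a locally finite normal subgroup of infinite $p$-rank is clearly $p$-large.

\begin{lemma}\label{rank}
\begin{itemize}
\item[(a)] Let $P$ be a $p$-subgroup of a finite group $H$. The $p$-rank of $H$ is bounded in terms of $|P|$ and the $p$-rank of $C_H(P)$.
\item[(b)] If $P$ is a finite $p$-subgroup of a $p$-large group $G$, then $C_G(P)$ is $p$-large.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $S\geq P$ be a Sylow subgroup, and let $A$ be a maximal abelian normal subgroup of $S$, of rank $a$. Then $S/A$ acts faithfully on $A$, so each of its subgroups can be generated by $a(5a-1)/2$ elements \cite[Lemma 5]{Ros}. Hence the $p$-rank of $H$ is bounded in terms of $a$. The $\F_pP$-module $A[p]$ embeds in the injective hull of its fixed points, so $a\leq|P|\dim A[p]^P$.

(b) Let $X\subseteq C_G(P)$ be finite with $1\in X$. Choose $E$ of large rank with $E[XP]$ finite. By (a), applied to the finite group $E[P]P$, the group $E[P]\cap C_G(P)$ contains an elementary abelian subgroup $E'$ of large rank. Moreover $E'[X]\leq E[XP]$.
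\end{proof}

Let $Y$ be a classifying space for the family of elementary abelian subgroups of $G$. Thus $Y$ is a $G$-CW complex with isotropy in this family, and $Y^E$ is contractible for each member $E$. Let $M$ be the covariant coefficient system with $M(G/H)=\F_p$ for finite $H$, on which $G/H\to G/H'$ acts as multiplication by $|H'|/|H|$. Consider the Bredon homology
$$h_*(G)=H^G_*(Y;M).$$
The same $Y$ serves for each subgroup $H$, and the projection $G/H\times Y\to Y$ induces $h_*(H)\to h_*(G)$. When $G$ is finite, the Bredon complex is the complex of invariants $C_*(Y;\F_p)^G$, and this map is induced by the relative trace.

\begin{lemma}\label{dies}
Let $H\leq H'$ be finite groups. If the $p$-rank of $H'$ is large enough in terms of $|H|$, then $h_*(H)\to h_*(H')$ is zero.
\end{lemma}

\begin{proof}
Let $P$ be a Sylow subgroup of $H$. The map $h_*(P)\to h_*(H)$ is onto, since inclusion of invariants followed by the trace is multiplication by $|H:P|$. By Lemma \ref{rank}(a), $H'$ contains a subgroup $P\times C$ with $|C|=p$. A model of $Y$ for $P$, with $C$ acting trivially, is a model for $P\times C$. On it the trace from $P$ to $P\times C$ is multiplication by $p$, which is zero.
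\end{proof}

\begin{proposition}\label{vanishing}
If $G$ is $p$-large, then $h_*(G)=0$.
\end{proposition}

\begin{proof}
Let $Z$ be the order complex of the poset of nonempty finite subsets of $G$. It is a model for $\underline EG$, so $Z\times Y\to Y$ is a $G$-homotopy equivalence. The skeleta of $Z$ give a first quadrant spectral sequence
$$E^2_{s,t}=H^G_s(Z;h_t)\Rightarrow h_{s+t}(G),$$
where $h_t$ is the coefficient system $G/H\mapsto h_t(H)$. It suffices to show that $H^G_s(Z';h_t)\to H^G_s(Z;h_t)$ is zero for each $G$-subcomplex $Z'$ with finitely many orbits of simplices.

Let $\Sigma$ be a set of representatives of these orbits. Let $X$ be the set of $g\in G$ such that $\tau$ is a face of $g\sigma$ for some $\sigma,\tau\in\Sigma$. It is finite, since stabilizers are finite. Choose $E$ of large rank with $E[X]$ finite. For each simplex $\tau$ of $Z'$ put
$$F_\tau=\langle gEg^{-1}\mid \tau\text{ is a face of $g\sigma$ for some }\sigma\in\Sigma\rangle.$$
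Then $F_{g\tau}=gF_\tau g^{-1}$, and $F_\tau\leq F_\rho$ if $\rho$ is a face of $\tau$. For $\tau\in\Sigma$ we have $E\leq F_\tau\leq E[X]$.

Identify each $\tau$ with all $g\tau$ for $g\in F_\tau$. By the properties just listed, this is an equivalence relation compatible with the action and the face maps. The quotient is a semi-simplicial $G$-set $Z''$, in which the class of $\tau$ has stabilizer $F_\tau G_\tau$. This group is finite and contains a conjugate of $E$. If the rank of $E$ is large enough in terms of the orders $|G_\tau|$ for $\tau\in\Sigma$, Lemma \ref{dies} shows that $Z'\to Z''$ is zero on Bredon chains with coefficients in $h_t$.

As $Z''$ has finite stabilizers, there is a $G$-map $Z''\to Z$. By the universal property of $Z$, the composite $Z'\to Z''\to Z$ is $G$-homotopic to the inclusion. The claim follows.
\end{proof}

\begin{theorem}\label{Picard space}
Let $G$ be a group in which the centralizer of every element of order $p$ is $p$-large. Then
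$$\Pic(\StMod(kG))\simeq\mathrm{Map}(\Delta(G)_{hG},\Z\times Bk^\times).$$
In particular, $T(G)\cong H^0(\Delta(G)/G;\Z)\oplus K(G)$.
\end{theorem}

\begin{proof}
Let $\Or$ be the orbit category on the nontrivial elementary abelian subgroups. The Picard spectrum $b$ of the derived category of $k$ has $\pi_0b=\Z$, $\pi_1b=k^\times$ and no other homotopy. Giving a complex the trivial action defines a map $b\to\pic(E)$, natural in $G/E\in\Or^{\mathrm{op}}$. Let $c(E)$ be its cofibre. By Dade's theorem,
$$\pi_0c(E)=0,\qquad\pi_1c(E)=\ker(\Z\to T(E)),\qquad\pi_tc(E)=\widehat H^{1-t}(E;k)\quad(t\geq2).$$
Each of these functors sends every non-isomorphism of $\Or$ to zero. For $t=1$ this holds because the functor vanishes in rank at least $2$. For $t\geq2$, restriction to $E'<E$ is dual to the transfer $H^{t-2}(E';k)\to H^{t-2}(E;k)$. That transfer is zero, since restriction in ordinary cohomology is onto and $p$ divides $|E:E'|$.

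Extend $\pi_tc$ by zero to $G/1$. Its higher limits over $\Or$ are then the Bredon cohomology groups of $Y$. By the previous paragraph, the Bredon complex splits according to the stabilizers of the cells:
$$\prod_{(E)}\Hom_{\Z W_E}(D_E,\pi_tc(E)),\qquad D_E=C_*(Y^E,Y^{>E})_{C_G(E)}.$$
Here $E\neq 1$ runs through the conjugacy classes, $W_E=N_G(E)/C_G(E)$, and $Y^{>E}$ consists of the points whose stabilizer strictly contains $E$. Note that $D_E$ is a bounded below complex of free $\Z W_E$-modules.

Every stabilizer that contains $E$ lies in $C_G(E)$. Therefore $D_E\otimes\F_p$ is a direct summand of the complex computing $h_*(C_G(E))$. The group $C_G(E)$ is $p$-large, by Lemma \ref{rank}(b) applied in $C_G(x)$ for some $1\neq x\in E$. By Proposition \ref{vanishing}, $D_E\otimes\F_p$ is acyclic, and hence contractible over $\F_pW_E$. Thus $\varprojlim^s\pi_tc=0$ for all $s\geq0$ and $t\geq2$.

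For $t=1$ the coefficients are $0$ or $\Z$ with trivial action. The complex $D'=(D_E)_{W_E}$ is the chain complex of a CW pair, and $D'\otimes\F_p$ is acyclic. So $H_0(D')$ is free and $p$-divisible, hence zero, and $H_1(D')$ is $p$-divisible, whence $\Hom(H_1(D'),\Z)=0$. This gives $\varprojlim^s\pi_1c=0$ for $s=0,1$.

By Remark \ref{Postnikov} we have $\varprojlim\tau_{\geq2}c=0$. Hence $\pi_n\varprojlim c=\varprojlim^{1-n}\pi_1c=0$ for $n\geq0$, and Theorem \ref{descent} gives
$$\Pic(\StMod(kG))\simeq\mathrm{Map}(|\Or|,\Z\times Bk^\times).$$

Finally, the nontrivial elementary abelian subgroups form a subposet which is homotopy equivalent to $\Delta(G)$ \cite[Proposition 2.1]{Qui78}. So the nerve of their transporter category is $\Delta(G)_{hG}$. The category $\Or$ is the quotient of this transporter category by the $p$-groups of automorphisms $E\leq N_G(E)$. Since $k^\times$ has no $p$-torsion, the two categories have the same groupoid of functors to $\Z\times Bk^\times$.
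\end{proof}

\section{Line Bundles on the $p$-Subgroup Complex}\label{bundles}

\subsection{Finite groups with large Sylow subgroups}

\begin{lemma}\label{normal}
Let $F$ be a finite group of order divisible by $p$, and let $L$ be a line bundle on $\Delta(F)$.
\begin{itemize}
\item[(a)] Any two semi-invariant sections of $L$ are proportional.
\item[(b)] If $N$ is a normal subgroup of order divisible by $p$ and $L|_N$ is a character, then $L$ is a character.
\end{itemize}
\end{lemma}

\begin{proof}
Let $S$ be a Sylow subgroup. The characters of two semi-invariant sections both restrict to $\chi_S$, so they are equal by the Frattini argument. Since $F$ is transitive on components, (a) follows. In (b), part (a) shows that $F$ acts on the line of semi-invariant sections of $L|_N$, say by $\theta$. Then $\chi_S=\chi_{S\cap N}=\theta$ on $N_F(S)$. Apply Theorem \ref{Grodal} to $L\otimes\theta^{-1}$.
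\end{proof}

The next proposition is what we need about finite groups. Computing with the characters $\chi_P$ is the method of \cite{CT15,Gro}, and several steps of the proof have precedents. The first half of Step 1 follows \cite{CMT11,LT}. Step 2 is a crude form of simple connectivity results such as \cite{Das,Kso}. Groups of Lie type are treated in \cite{CMN06} in the defining characteristic, and in \cite{CMN16} for type $A$. Step 4 is a $p$-adic version of the Sylow theory of \cite{BM}, whose use for endotrivial modules is announced in \cite{Gro}. For standard facts on groups of Lie type we refer to \cite{GLS,MT}.

\begin{proposition}\label{finite}
There is a constant $c(p)$ such that, for every finite group $F$ with $|F|_p\geq c(p)$, every line bundle on $\Delta(F)$ has trivial monodromy.
\end{proposition}

\begin{proof}
We may assume that $k$ is algebraically closed. Replacing $F$ by the stabilizer of a component, we may assume that $\Delta(F)$ is connected. Let $S$ be a Sylow subgroup. Then $F$ is generated by the $N_F(P)$ with $1\neq P\leq S$ \cite[Section 5]{Qui78}. We show that every line bundle $L$ is a character. If the $p$-rank is $1$, then $\Delta(F)$ has a least element, so we assume that the $p$-rank is at least $2$.

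\smallskip
\noindent\emph{Step 1: reduction to a quasisimple subgroup.}
Put $N=O_{p'}(F)$. By Theorem \ref{Grodal}, $L|_{NS}$ corresponds to an indecomposable module $M$ that is stably trivial on $S$. Its dimension is prime to $p$, so $M|_N$ is homogeneous. Clifford theory gives $M\cong V\otimes V'$, where $V|_N$ is simple and $N$ acts trivially on $V'$. Then $V$ is simple and endotrivial. Navarro and Robinson \cite{NR} proved that such a module has dimension one for a $p$-nilpotent group of $p$-rank at least $2$. So $V'$ is an indecomposable stably trivial $kS$-module, that is, $V'=k$. Hence $L|_{NS}$ is a character. Let $\theta$ be its restriction to $N$.

Let $1\neq P\leq S$ and $g\in N_F(P)$. The characters $\theta$ and $\theta^g$ are $P$-invariant, and both agree with $\chi_P$ on $C_N(P)$. As $N=[N,P]C_N(P)$, they are equal. Thus $\theta$ is $F$-invariant. The order complex of $\Delta(F/\ker\theta)$ is the quotient of that of $\Delta(F)$ by $\ker\theta$, and the stabilizers in $\ker\theta$ act trivially on the fibres of $L$. Therefore $L$ descends to $F/\ker\theta$, and we may assume that $N$ is central.

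If $O_p(F)\neq1$, then $\Delta(F)$ is contractible. Otherwise the generalized Fitting subgroup is $NJ$, where $J\neq1$ is the product of the components. Each component has order divisible by $p$, and $Z(J)$ is a $p'$-group. By Lemma \ref{normal}, it suffices to show that $L|_J$ is trivial.

If there are several components, write $J=J_1J_2$ with commuting nontrivial perfect factors, and put $S_i=S\cap J_i$. On $N_{J_1}(S_1)$ the character $\chi_{S_1S_2}$ agrees with $\chi_{S_2}$, which is trivial on the perfect group $J_1$. By symmetry it is trivial on $N_J(S_1S_2)=N_{J_1}(S_1)N_{J_2}(S_2)$, and we are done.

So let $J$ be quasisimple, with simple quotient $\bar J$. Since $C_F(J)=N$, we have $|F|_p\leq|\Aut(\bar J)|_p$. By enlarging $c(p)$ we may discard finitely many $\bar J$. By the classification, $\bar J$ is then alternating or of Lie type. In the latter case we may assume that $J$ is a quotient of $\bG^\sigma$, where $\bG$ is a simple simply connected algebraic group in characteristic $\ell$ and $\sigma$ is a Steinberg endomorphism.

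\smallskip
\noindent\emph{Step 2: alternating groups, and classical groups with $\ell\neq p$, of large degree.}
We show that $\Delta(J)\cong\Delta(\bar J)$ is simply connected when the degree is large in terms of $p$. Then $L|_J$ is a character of a perfect group, hence trivial.

Put $m=\max(p,5)$ and $e=2mp^2$. Call an element of order $p$ in $\bar J$ \emph{small} if it moves at most $e$ points or, in the classical case, if it lifts to an element $y$ of the perfect classical group with $\dim[V,y]\leq e$ on the natural module $V$. Odd-dimensional orthogonal groups in characteristic $2$ are regarded as symplectic. We claim:
\begin{itemize}
\item[$(*)$] Given an elementary abelian $A\leq\bar J$ of order at most $p^2$ and three small elements $y_j$, some small element commutes with $A$ and with each $y_j$.
\end{itemize}
In the alternating case, there are $m$ isomorphic $A$-orbits fixed pointwise by the $y_j$. The perfect group $\mathrm{Alt}(m)$ permuting these orbits contains the required element.

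In the classical case, the preimage $\hat A$ of $A$ has order prime to $\ell$ and spans a semisimple algebra of dimension at most $p^2$. So at most $p^2$ simple $\hat A$-modules occur in $V$, each of dimension at most $p^2$. Let $U$ be the submodule generated by the $[V,y_j]$, and let $U'$ be the largest submodule fixed pointwise by the $y_j$. Both $\dim U$ and $\operatorname{codim}U'$ are at most $3ep^2$. Let $V_1$ be a submodule complementary to $U\cap U'$ in $U'$, and let $V_0\supseteq U$ be a submodule complementary to $V_1$ in $V$. If there is a form, then $U'=U^\perp$, so $V_1$ is nondegenerate and we take $V_0=V_1^\perp$. The $y_j$ preserve $V_0$ and act trivially on $V_1$, whose dimension is large.

In the linear case $V_1$ has a summand $B$ which is a sum of $m$ isomorphic simple modules, and we use $\mathrm{Alt}(m)$ as before. If there is a form, we can take $B$ totally singular. Indeed, a vector generates a totally singular submodule as soon as it satisfies a certain system of at most $2p^2+1$ homogeneous quadratic equations over the field of definition. So the Chevalley--Warning theorem lets us enlarge any totally singular submodule of $V_1$ of bounded dimension. The number of totally singular complements to $B^\perp\cap V_1$ in $V_1$ is a power of $\ell$. Hence the $p$-group $A$ fixes one of them, say $B'$. Let $\mathrm{Alt}(m)$ permute the summands of $B$, act dually on $B'$, and act trivially on $(B\oplus B')^\perp$. This perfect group of isometries commutes with $\hat A$ and the $y_j$, which proves $(*)$.

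The poset $\Delta(\bar J)$ is homotopy equivalent to the clique complex of the commuting graph on subgroups of order $p$ \cite[Section 5]{Asc}. Fix a small element $z$. By $(*)$, every vertex is joined to $z$ by a path. Let $(x_i)_{i\in\Z/n}$ be a loop. Choose successively small elements $z_0,\dots,z_{n-1}$ such that $z_i$ commutes with $x_i$, $x_{i+1}$ and $z$, and also with $z_{i-1}$ and $z_0$ if $i>0$. The triangles $\{x_i,x_{i+1},z_i\}$, $\{x_i,z_{i-1},z_i\}$ and $\{z,z_{i-1},z_i\}$ fill the loop.

\smallskip
\noindent\emph{Step 3: the case $\ell=p$.}
Let $U$ be a Sylow subgroup of $J$, so that $N_J(U)=U\rtimes D$ with $D$ an abelian $p'$-group. The group $D$ is generated by its intersections with the rank one subgroups attached to the simple roots \cite[Theorem 2.4.7]{GLS}. These subgroups are generated by $p$-elements. If the twisted rank is at least $2$, each of them normalizes a nontrivial subgroup of $U$. Then \eqref{agree} gives $\chi_U=1$ on $N_J(U)$.

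Suppose that the twisted rank is $1$. Some $x\in F$ of order $p$ normalizes two Sylow subgroups $U$ and $U^-$ of $J$. Otherwise each member of $\Delta(F)$ would normalize exactly one, and $\Delta(F)$ would be disconnected. Take $D=N_J(U)\cap N_J(U^-)$. The stabilizer of $U$ and $U^-$ in $\Aut(\bar J)$ is a split extension of a $p'$-group by the automorphism group of the underlying field. So $x$ acts as a conjugate of an automorphism of that field. Its fixed group in $\bG^\sigma$ is $\SL_2$, $\mathrm{SU}_3$ or ${}^2G_2$ over a subfield; for unitary groups with $p=2$ it is $\SL_2$. In each case it is generated by $p$-elements. The kernel of $\bG^\sigma\to J$ is a $p'$-group, so the same is true of $C_J(x)$. On $C_D(x)$ we therefore have $\chi_U=\chi_{U\langle x\rangle}=\chi_{\langle x\rangle}=1$. As $D=[D,x]C_D(x)$, we get $\chi_U=1$ on $N_J(U)$.

\smallskip
\noindent\emph{Step 4: Sylow normalizers for $\ell\neq p$ and bounded rank.}
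From now on the rank of $\bG$ is bounded in terms of $p$. ``Bounded'' means bounded in terms of $p$, and ``large'' means as large as we wish by the choice of $c(p)$. Let $\tilde S$ be the Sylow subgroup of $\bG^\sigma$ above $S\cap J$. The order of $\mathrm{Out}(\bar J)$ divides a bounded multiple of $f$, where $\ell^f$ is the order of the field of definition. Since $p$ divides $|\bG^\sigma|$, the order formulas and lifting of exponents show that the $p$-part of $f$ divides $|\bG^\sigma|$. Hence $|\tilde S|$ is large, and so is the field.

For a noncentral $p$-subgroup $P$ of $\bG^\sigma$, let $\chi_P$ be the pullback to $N_{\bG^\sigma}(P)$ of the character attached to its image in $J$. The bundle $L|_J$ is trivial if $\chi_{\tilde S}=1$.

The group $\tilde S$ normalizes a $\sigma$-stable maximal torus $\bT$ \cite[II.5.19]{SS}. Let $\Lambda$ be its cocharacter lattice and $W$ the Weyl group. Then $\sigma$ acts on $\Lambda\otimes\mathbb R$ as $q\psi$, where $q^2$ is a power of $\ell$, and $\psi$ has finite order and normalizes $W$. There are finitely many possibilities for the root datum together with $\psi$. Fix an embedding $\overline\Q\subset\overline\Q_p$.

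The number $|\bT^\sigma|=|\det(q\psi-1)|$ has large $p$-part, while differences of distinct eigenvalues of $q\psi$ have bounded valuation. So there is one eigenvalue $\lambda=q\zeta$ for which $v=v_p(\lambda-1)$ is large, and $v_p(\mu-1)$ is bounded for all eigenvalues $\mu\neq\lambda$. By uniqueness, $\lambda\in\Z_p^\times$. Let $V\subseteq\Lambda\otimes\Q_p$ be its eigenspace and put $d=\dim V$. For a subspace $U\subseteq V$, let $D_U$ be its image in $\Lambda\otimes\Q_p/\Z_p\cong\bT[p^\infty]$, and put $D=D_V$. Then $\sigma$ acts on $D$ by the scalar $\lambda$. The group $D^\sigma=D[p^v]$ has order $p^{dv}$ and bounded index $p^a$ in $\tilde S$.

For each $w\in W$, the number $|\det(qw\psi-1)|$ is the order of a maximal torus of $\bG^\sigma$. Comparing its $p$-part with $|\tilde S|$, we see that $d$ is the largest dimension of a $\zeta$-eigenspace of an element of $W\psi$. Let $d_i$ be the degrees of $W$, and let $\varepsilon_i$ be the eigenvalues of $\psi$ on the corresponding basic invariants. By \cite[Section 6]{Spr} and \cite{LS}, this maximality has the following consequence:
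\begin{itemize}
\item[$(**)$] $W_V=N_W(V)/C_W(V)$ is generated by pseudo-reflections of $V$, and its degrees are the $d_i$ with $\varepsilon_i\zeta^{d_i}=1$.
\end{itemize}

There are finitely many possibilities for $V$. So there is a bounded $b$ for which $A=D[p^b]$ has these properties: $p^b>|Z(\bG)|$, every root trivial on $A$ vanishes on $V$, and every $w\in W$ preserving $A$ preserves $V$. The subgroup generated by the $p^a$-th powers in $\tilde S$ lies between $D[p^{v-a}]$ and $D$. As $v\geq a+b$, it follows that $A$ is characteristic in $\tilde S$.

The group $C_\bG(A)^\circ$ is generated by $\bT$ and the root subgroups for roots trivial on $A$, so it centralizes $D$. By conjugacy of its maximal tori, $N_\bG(A)\subseteq C_\bG(A)^\circ N_\bG(\bT)$. Hence $N_\bG(A)=N_\bG(D)$ and $N_\bG(D)/C_\bG(D)\cong W_V$. In particular, $H=N_\bG(D)^\sigma$ contains $N_{\bG^\sigma}(\tilde S)$, and $\chi_A$ is a character of $H$ that extends $\chi_{\tilde S}$.

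\smallskip
\noindent\emph{Step 5: the case $d\geq2$.}
For $0\neq U\subseteq V$ put $\bM_U=C_\bG(D_U)$. The Zariski closure of the divisible group $D_U$ is a torus, so $\bM_U$ is a $\sigma$-stable Levi subgroup. Its derived group $\bM_U'$ is simply connected. Since $q$ is large, $(\bM_U')^\sigma$ is perfect. Also $\bM_U^\sigma=(\bM'_U)^\sigma\bT^\sigma$. By \eqref{agree}, $\chi_A$ agrees on $H\cap\bM_U^\sigma$ with $\chi_{D_U[p^b]}$, which is defined on $\bM_U^\sigma$ and is trivial on $(\bM_U')^\sigma$.

Since $d\geq2$, each root vanishes on some $U\neq0$. Choose one such $U$ for each root. The coroots span $\Lambda$, so the product map $\prod_U(\bT\cap\bM_U')\to\bT$ is onto on cocharacters and has connected kernel. By the Lang--Steinberg theorem it is onto on $\sigma$-fixed points. Thus $\chi_A$ is trivial on $\bT^\sigma$, and hence on $H\cap\bM_U^\sigma$ for every $U\neq0$.

Because $\sigma$ is a scalar on $D$, it acts trivially on $W_V$, and the Lang--Steinberg theorem gives $H/\bM_V^\sigma\cong W_V$. An element of $H$ that induces a pseudo-reflection with fixed hyperplane $U$ lies in $\bM_U^\sigma$. By $(**)$, $\chi_A=1$.

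\smallskip
\noindent\emph{Step 6: the case $d=1$ and $p=2$.}
The Sylow $2$-subgroups of ${}^2G_2$ have order $8$, so $q$ is an integer and $\zeta=\pm1$. The coset $W\zeta\psi$ contains a diagram automorphism, whose fixed space has dimension at most $d=1$. It is therefore transitive on the Dynkin diagram, and $\bG$ has type $A_1$ or $A_2$. In type $A_1$ we have $J=\mathrm{PSL}_2(q)$, whose Sylow $2$-subgroups are self-normalizing once their order is at least $8$.

In type $A_2$, the group $\bG^\sigma$ is $\SL_3(q)$ or $\mathrm{SU}_3(q)$; in the latter we use an orthonormal basis. Put $z=\mathrm{diag}(-1,-1,1)$ and $z'=\mathrm{diag}(1,-1,-1)$. The centralizer $C$ of $z$ is $\mathrm{GL}_2(q)$ or $\mathrm{GU}_2(q)$, and we may assume that it contains $\tilde S$. As $\tilde S$ is nonabelian, $z$ is its only central involution, so $N_{\bG^\sigma}(\tilde S)\leq C$. On the diagonal subgroup we have $\chi_{\langle z\rangle}=\chi_{\langle z,z'\rangle}=\chi_{\langle z'\rangle}$. The first of these characters kills $\mathrm{diag}(t,t^{-1},1)$ and the last kills $\mathrm{diag}(1,t,t^{-1})$. So $\chi_{\langle z\rangle}$ is trivial on the diagonal subgroup, which together with $[C,C]$ generates $C$. Hence $\chi_{\tilde S}=1$.

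\smallskip
\noindent\emph{Step 7: the case $d=1$ and $p$ odd.}
If $p=3$ and $\bG$ has type $D_4$, then $\zeta=\pm1$, and the degrees $2$ and $6$ give $d\geq2$. So this case does not occur, and the $\varepsilon_i$ have order prime to $p$. So does $\zeta$, as $\zeta^2\in\Q_p$. In the formula $|\bG^\sigma|_{\ell'}=\prod_i(q^{d_i}-\varepsilon_i)$, each factor is therefore a $p$-adic unit unless $\varepsilon_i\zeta^{d_i}=1$. By $(**)$ there is exactly one such $i$. For it, $d_i=|W_V|$ divides $p-1$, since $W_V\leq\Z_p^\times$. Thus $|\tilde S|=p^v$, and $\tilde S=D^\sigma$ is cyclic. In particular $Z(\bG^\sigma)$ is a $p'$-group.

Put $P=S\cap J$ and write $N_{JS}(S)=S\rtimes R$, where $R\leq J$ is a $p'$-group. By Burnside's transfer theorem, $N_J(P)/C_J(P)$ is a nontrivial $p'$-group. As $\Aut(P)$ is abelian, the Frattini argument shows that $R$ maps onto it. Hence $C_P(R)=1$. Since $[S,R]\leq P$, we get $S=P\rtimes C_S(R)$. The group $S$ is not cyclic, so there is $x\in C_S(R)$ of order $p$.

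The element $x$ induces an outer automorphism of $\bar J$. The groups of outer diagonal and of graph automorphisms have order prime to $p$, so $x$ is conjugate to a field automorphism \cite[Proposition 4.9.1]{GLS}. Its fixed group in $\bG^\sigma$ is the group of the same type over a subfield of index $p$. This is perfect because $q$ is large, and it maps onto $C_J(x)$. Therefore $\chi_S=\chi_{\langle x\rangle}=1$ on $R$. So $L|_{JS}$ is trivial, and so is $L|_J$.
\end{proof}

\subsection{Passing to $p$-large groups}

\begin{lemma}\label{primitive}
Let $N$ be a normal subgroup of $p$-rank at least $3$ of a finite group $H$. Then either $\Delta(H)$ is connected, or $\pi_0\Delta(N)\to\pi_0\Delta(H)$ is bijective.
\end{lemma}

\begin{proof}
The map is onto and $N$-equivariant. So it suffices to show that $N$ is $2$-transitive on $\pi_0\Delta(N)$ when this set has several elements. Let $N_1$ be generated by the elements of order $p$ in $N$; then $\pi_0\Delta(N_1)=\pi_0\Delta(N)$. In $p$-rank at least $3$, the classification of groups with disconnected $p$-subgroup complex \cite[(6.2)]{Asc} says that $N_1/O_{p'}(N_1)$ is simple of Lie type, of twisted rank $1$ and characteristic $p$. The group $O_{p'}(N_1)$ fixes every component, since it is generated by its centralizers of the nontrivial elements of any noncyclic elementary abelian subgroup. So the components correspond to the Sylow subgroups of the simple quotient, which permutes them $2$-transitively.
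\end{proof}

\begin{theorem}\label{large}
A $p$-large group $G$ is transitive on $\pi_0\Delta(G)$, and
$$T(G)\cong\Z\Omega\oplus\Hom(G_0,k^\times).$$
\end{theorem}

\begin{proof}
Given $P,Q\in\Delta(G)$, choose $E\neq1$ with $E[P\cup Q]$ finite. Sylow's theorem in $E[P]P$ and $E[Q]Q$ shows that $P$ and $Q$ have conjugates in the component of $E$. This proves transitivity. By Lemma \ref{rank}(b) and Theorem \ref{Picard space}, $T(G)\cong\Z\Omega\oplus K(G)$. It remains to show that every line bundle $L$ has trivial monodromy.

Consider a loop $(P_i)_{i\in\Z/n}$ in $\Delta(G)$, consecutive terms being comparable. Put $X=\bigcup_iP_i$. Choose $E$ of rank at least $3$ and order at least $c(p)$ such that $F=E[XX]$ is finite. Put $N_i=E[P_iX]\leq F$ and $H_i=N_iP_i$. Then $N_i$ is normal in the finite group $H_i$, and both groups increase with $P_i$. Proposition \ref{finite} applies to $F$ and to each $H_i$.

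Suppose first that some $\Delta(H_i)$ is connected. Then $L|_{H_i}$ is a character. For every $j$ we have $E[P_j]\leq E[X]\leq H_i$, so $L|_{E[P_j]P_j}$ is a character by Lemma \ref{normal}(b). Let $s_j$ be its semi-invariant section whose value at $E$ is a fixed basis vector of $L_E$. By Lemma \ref{normal}(a), $s_l$ restricts to $s_j$ whenever $P_j\leq P_l$. So the vectors $(s_j)_{P_j}$ trivialize $L$ along the loop.

Otherwise, Lemma \ref{primitive} shows that all the maps $\pi_0\Delta(N_i)\to\pi_0\Delta(H_i)$ are bijective. Choose a path in $\Delta(H_i)$ from $P_i$ to some $Q_i\in\Delta(N_i)$. For each edge $P_i\leq P_j$ of the loop, $Q_i$ and $Q_j$ lie in the same component of $\Delta(H_j)$, so we can join them in $\Delta(N_j)$. The edge and the three paths form a loop in $\Delta(H_j)$, which has trivial monodromy. Hence the monodromy of the given loop equals that of a loop in $\Delta(F)$, and is trivial.
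\end{proof}

\begin{remark}\label{contractible}
Suppose that the groups $E[X]$ in the definition can be chosen to be finite $p$-groups. Then $P\leq E[P]P\geq E$ contracts any given finite subposet of $\Delta(G)$, so $\Delta(G)$ is contractible. In this case Theorem \ref{Picard space} gives $T(G)\cong\Z\oplus\Hom(G,k^\times)$ without the classification of finite simple groups.
\end{remark}

\section{Locally Finite Groups}

A group without elements of order $p$ has trivial stable module category, so we leave such groups aside. The next result is \cite[Proposition 5.5]{Gom} when $G$ is countable and $t=0$.

\begin{proposition}\label{limit}
Let $G$ be a locally finite group with an element of order $p$. Let $F$ run through its finite subgroups of order divisible by $p$. Then $\pi_t\pic(G)\cong\varprojlim_F\pi_t\pic(F)$ for all $t$. Moreover, $K(G)$ is the subgroup of $T(G)$ consisting of the classes that vanish on all finite $p$-subgroups.
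\end{proposition}

\begin{proof}
The subgroups $F$ form a directed poset. For finite $H$, the filtered colimit of the sets $(G/F)^H$ is a point. Hence $F\mapsto G/F$ is cofinal in the orbit category on finite subgroups, and $\StMod(kG)\simeq\varprojlim_F\StMod(kF)$.

The constant system $k^\times$ has no higher limits over a directed poset. Neither has a system of finite-dimensional vector spaces, since its higher limits are dual to the higher colimits of the dual system. Apply Remark \ref{Postnikov} to $\tau_{\geq1}\pic(F)$. This gives the first claim for $t\geq1$, and shows that $\varprojlim\tau_{\geq1}\pic(F)$ has no homotopy in degrees $\leq0$. The case $t=0$ follows.

Finally, $\Delta(G)_{hG}$ is the directed union of the connected spaces $\Delta(F)_{hF}$, so $K(G)=\varprojlim K(F)$. Now use Theorem \ref{Grodal}.
\end{proof}

An inverse limit of lattices can have smaller rank than all of its terms. The following lemma rules this out by a bound that does not depend on the finite group. It uses Balmer's obstruction to extending endotrivial modules \cite[Section 10]{Bal15}.

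\begin{lemma}\label{realize}
Let $F$ be a finite group with a Sylow $p$-subgroup $S\neq1$.
\begin{itemize}
\item[(a)] Every function $\cC(F)\to32p(p-1)\Z$ is the type of an element of $T(F)$.
\item[(b)] If $p=2$ and $S$ is cyclic, quaternion or semi-dihedral, then $T(F)\to T(S)$ is onto.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Or$ be the orbit category on the nontrivial $p$-subgroups of $F$. Tate cohomology with coefficients in $k$ is a cohomological Mackey functor that vanishes on the trivial group, so it has no higher limits over $\Or$ \cite[Proposition 5.14]{JM}. By Theorem \ref{descent} and Remark \ref{Postnikov}, $T(F)=\pi_0\varprojlim\tau_{\leq1}\pic(P)$. This gives an exact sequence
$$T(F)\to\varprojlim_{F/P\in\Or^{\mathrm{op}}}T(P)\to H^2(\Or;k^\times).$$
The middle term is the group of $F$-stable elements of $T(S)$. So if $k$ is finite and $y\in T(S)$ is stable, then $(|k|-1)y$ extends to $F$.

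(a) By extension of scalars we may take $k=\F_p$. Let $f\colon\cC(F)\to8p\Z$. By Subsection \ref{p-groups}(iii), the pullback of $f$ to $\cC(S)$ is the type of some $y\in T(S)$. Two restrictions of $y$ along $F$-conjugations $P\to S$ have the same type, so their difference is killed by $4$, by (i) and (ii). Thus $4y$ is stable, and $4(p-1)y$ extends to a class of type $4(p-1)f$.

(b) The cyclic case is clear. In the other cases, the assertion is proved in \cite[Theorems 4.5 and 6.4]{CMT13} for algebraically closed fields. Extension of scalars is injective on endotrivial classes. Together with (ii), this shows that every $y\in T(S)$ is defined over $k\cap\F_4$ and is stable over that field. So $3y$ extends to $F$. Since $2y$ is a multiple of $\Omega$, it extends too.
\end{proof}

If a locally finite group $G$ has a finite maximal $p$-subgroup $S$, then $S$ is a Sylow subgroup of every finite subgroup containing it, and all $p$-subgroups of $G$ are finite. Otherwise every finite $p$-subgroup lies in a larger one, and $G$ has an infinite $p$-subgroup. The cases of the next theorem are therefore exhaustive.

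\begin{theorem}\label{locally finite}
Let $G$ be a locally finite group with an element of order $p$.
\begin{itemize}
\item[(a)] Suppose that $G$ has $p$-rank at least $2$ and no semi-dihedral maximal $p$-subgroup. The number $r$ of conjugacy classes of maximal elementary abelian subgroups of rank $2$ is finite. We have $T(G)\cong K(G)\oplus\Z^r$ if the $p$-rank is $2$, and $T(G)\cong K(G)\oplus\Z^{r+1}$ otherwise.
\item[(b)] Suppose that $p$ is odd and $G$ has $p$-rank $1$. Let $C$ be a subgroup of order $p$, and let $\nu$ be the character by which $G_0=N_G(C)$ acts on $C$. Then $T(G)\cong(K(G)\oplus\Z)/\langle(\nu,-2)\rangle$.
\item[(c)] Suppose that $p=2$, and that $G$ has $2$-rank $1$ and an infinite $2$-subgroup. Then $T(G)\cong K(G)\oplus\Z/4$ if $G$ contains $Q_8$, and $T(G)\cong K(G)\oplus\Z/2$ otherwise.
\item[(d)] Suppose that $p=2$ and that $G$ has a finite maximal $2$-subgroup $S$ which is cyclic, quaternion or semi-dihedral. Then $T(G)\cong K(G)\oplus T(S)$.
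\end{itemize}
If $G$ has $p$-rank $1$ or has an infinite $p$-subgroup, then $K(G)=\Hom(G_0,k^\times)$.
\end{theorem}

\begin{proof}
We begin with the last assertion. By Sylow's theorem, $G$ is transitive on $\pi_0\Delta(G)$. In $p$-rank $1$, each component has a least element. If $G$ has an infinite $p$-subgroup, every loop in $\Delta(G)$ lies in $\Delta(F)$ for a finite subgroup with $|F|_p\geq c(p)$, and Proposition \ref{finite} applies. In both cases all line bundles have trivial monodromy.

(a) We have $\cC(G)=\varinjlim\cC(F)$, and each $\cC(F)$ is a quotient of the corresponding set for a Sylow subgroup. By Subsection \ref{p-groups}(iv), $\cC(G)$ is finite. It has $r$ elements in $p$-rank $2$, and $r+1$ otherwise.

No proper subgroup of a semi-dihedral group is semi-dihedral. So the finite subgroups whose Sylow subgroups are not cyclic, quaternion or semi-dihedral are cofinal. By (i) and Proposition \ref{limit}, the kernel of the type map $T(G)\to\Z^{\cC(G)}$ is $K(G)$.

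Let $f\colon\cC(G)\to32p(p-1)\Z$. For each $F$ in this cofinal family, the elements of $T(F)$ whose type is the pullback of $f$ form a coset of $K(F)$, by Lemma \ref{realize}(a). An inverse limit of nonempty finite sets over a directed poset is nonempty, so $f$ is a type. Thus the image of the type map is free of rank $|\cC(G)|$, and (a) follows.

(b) and (c) Let $x\in T(G)$, and let $P$ be a Sylow subgroup of a finite subgroup $F$. Then $x|_P$ is a multiple of $\Omega$. This is clear if $P$ is cyclic. Otherwise $P$ is a proper quaternion subgroup of a larger quaternion group, and restriction from that group takes values in $\Z\Omega$; see \cite[Section 6]{CT00} and the proof of \cite[Proposition 5.7]{Gom}. The sets $\{m\in\Z/4\mid x|_P=m\Omega\}$ are nonempty and decrease as $F$ grows, so they have a common element. Hence $T(G)=K(G)+\Z\Omega$.

The order of $\Omega$ modulo $K(G)$ is $4$ if $p=2$ and $G$ contains $Q_8$, and it is $2$ otherwise. Let $C$ have order $p$. If $m>0$ and $m\Omega\in K(G)$, the corresponding character of $N_G(C)$ is its action on
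$$\widehat H^0(C;\Omega^mk)=\widehat H^{-m}(C;k)=H_{m-1}(C;k).$$
This is $\nu$ for $m=2$, and it is trivial for $p=2$. Both statements follow.

(d) For finite $F\geq S$, the fibres of $T(F)\to T(S)$ are finite and nonempty by Theorem \ref{Grodal} and Lemma \ref{realize}(b). Hence $T(G)\to T(S)$ is onto, with kernel $K(G)$. This kernel is an inverse limit of finite groups of odd order, so it is uniquely $2$-divisible. As $T(S)$ is a sum of a free group and a finite $2$-group, the extension splits.
\end{proof}

We now show that the hypothesis of infinite rank for normal subgroups is optimal.

\begin{theorem}\label{sharp}
Let $N$ be a locally finite group with an element of order $p$. If $N$ has infinite $p$-rank, then $T(G)\cong\Z\oplus\Hom(G_0,k^\times)$ whenever $N$ is normal in $G$. If $N$ has finite $p$-rank, then $T(N\times\Z^t)$ has an element of order $p$ for some $t$, so the formula fails for $G=N\times\Z^t$.
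\end{theorem}

\begin{proof}
The first assertion is a case of Theorem \ref{large}. Suppose that $N$ has finite $p$-rank $s$.

There is an $n$ such that all finite $p$-subgroups of $N$ embed in $U(n)$. If not, a union of nested Sylow subgroups of finite subgroups would have no faithful finite-dimensional unitary representation. But a locally finite $p$-group of finite $p$-rank is artinian \cite[Lemma 3.1]{KW}, hence a finite extension of some $(\Z/p^\infty)^a$ \cite[Proposition 1.2]{BLO}, so it has such a representation.

For elementary abelian $E\leq N$, let $u_i(E)\in H^{2i}(E;\F_p)$, for $1\leq i\leq p^s$, be the Chern classes of the free $\mathbb CE$-module of dimension $p^s$. They are compatible with restriction and conjugation, and $H^*(E;\F_p)$ is finite over the subalgebra they generate. We lift a fixed power of $u_i$ to every finite $F\leq N$, by the method of \cite{Qui71}.

Embed a Sylow subgroup $S$ of $F$ in $U(n)$. Put $B=U(n)/(\Z/p)^n$ and $m=2n^2$. For $P\leq S$, the ring $H^*(P)$ is the equalizer of $H^*_P(B)\rightrightarrows H_P^*(B\times B)$, with coefficients in $\F_p$ \cite[Section 6]{Qui71}. The spaces $B$ and $B\times B$ have dimension at most $m$ and elementary abelian isotropy, and every elementary abelian subgroup fixes a point of $B$. Their isotropy spectral sequences are multiplicative and have at most $m+1$ columns. Consequently $u_i^{p^m}$ lifts to $H_S^*(B)$, and the $p^m$-th power of a lift lies in $H^*(S)$. Also, a class of even degree in $H^*(P)$ that vanishes on elementary abelian subgroups has zero $p^m$-th power. So a further $p^m$-th power is $F$-stable. Thus the set of classes in $H^{2ip^{3m}}(F;\F_p)$ that restrict to $u_i(E)^{p^{3m}}$ for all $E\leq F$ is nonempty. It is finite, so we can choose compatible classes $\xi_i\in\varprojlim_FH^*(F;\F_p)$.

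Let $R=\varprojlim_Fk^{tF}$ be the endomorphism $\mathbb E_\infty$-ring of the unit of $\StMod(kN)$. As in Proposition \ref{limit}, $\pi_jR=\varprojlim_F\widehat H^{-j}(F;k)$. The tensor product of the cofibres of the $\xi_i$ has empty support variety on each $E$, so it is zero in $\StMod(kN)$. Equivalently, the perfect $R$-module $\bigotimes_iR/\xi_i$ is zero. Suppose that $\pi_jR=0$ for all $j>0$. Then $\varprojlim_Fk^{hF}\to R$ is an equivalence, so there is a map of $\mathbb E_\infty$-rings $R\to k$. It kills the $\xi_i$ for degree reasons. Hence $k\otimes_R\bigotimes_iR/\xi_i\neq0$, a contradiction.

It follows that $\pi_t\pic(N)=\pi_{t-1}R$ is a nonzero $k$-vector space for some $t\geq2$. The orbit category of $N\times\Z^t$ on finite subgroups is the product of that of $N$ with $B\Z^t$. So Theorem \ref{descent} gives
$$T(N\times\Z^t)=\pi_0\,\mathrm{Map}(B\Z^t,\Pic(\StMod(kN))).$$
The top cell of a torus splits off stably, so this group has $\pi_t\pic(N)$ as a direct summand.
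\end{proof}

\section{Some Computations}\label{computations}

\begin{example}
Let $G$ be a group of homeomorphisms of a nonempty Hausdorff space, and suppose that every nonempty open set supports an element of order $p$. Then
$$T(G)\cong\Z\oplus\Hom(G,k^\times).$$
Indeed, let $X\subseteq G$ be finite. By shrinking repeatedly, we find a nonempty open set $U$ such that each element of $X^{-1}X$ either fixes $U$ pointwise or moves $U$ off itself. There are no isolated points, so $U$ supports elementary abelian subgroups $E$ of any rank. Two $X$-conjugates of $E$ are equal or have disjoint supports. So $E[X]$ is elementary abelian, and Remark \ref{contractible} applies.

In particular $T(G)\cong\Z$ for every weakly branch $p$-group, acting on the boundary of its tree. Likewise $T(V)\cong\Z$ at every prime for Thompson's simple group $V$, acting on the Cantor set.
\end{example}

\begin{example}
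Let $A$ be any group with an element $a$ of order $p$, let $\Gamma$ be any infinite group, and let $G=A\wr\Gamma$ be the restricted wreath product. Given a finite set $X\subseteq G$, choose $n$ coordinates outside the supports of the elements of $X^{-1}X$ that lie in the base group, such that no element of $X^{-1}X$ carries one of them to another. Let $E$ be generated by the copies of $a$ in these coordinates. Again two $X$-conjugates of $E$ are equal or have disjoint supports. Hence
$$T(A\wr\Gamma)\cong\Z\oplus\Hom(A\times\Gamma,k^\times).$$
\end{example}

\begin{example}
Let $R$ be an infinite Dedekind domain, or an infinite field, of characteristic $p$, and let $G=\SL_2(R)$. An element of order $p$ has the form $1+u$ with $u^2=0$. The group $1+Ru$ is central in its centralizer and has infinite $p$-rank, so Theorem \ref{Picard space} applies.

Each nontrivial finite $p$-subgroup fixes exactly one line over the field of fractions, and those that fix a given line form a nonempty directed poset. So $\Delta(G)$ is equivalent to the discrete set of lines. The orbits of $G$ on this set correspond to the ideal classes of $R$, and each stabilizer maps onto $R^\times$ with kernel a $p$-group. Therefore
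$$T(\SL_2(R))\cong\prod_{\mathrm{Cl}(R)}\bigl(\Z\oplus\Hom(R^\times,k^\times)\bigr).$$
\end{example}

\end{document}
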